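\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{main}}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{notation*}{Notation}
\newtheorem*{question*}{Open question}

\newcommand{\cn}{\operatorname{cn}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}

\begin{document}

\title{Appending curling numbers always produces a 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curling number of a finite word is the largest integer $k$ such that the word ends with a $k$th power.
We prove the curling number conjecture: starting from any finite word on the integers and repeatedly appending the curling number, one eventually appends a $1$.
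The proof studies the return words of certain factors of a hypothetical counterexample.
By comparing the positions where cubes begin with the positions where they end, we show that these factors can be made arbitrarily long.
On the other hand, their length is bounded in terms of the starting word.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Repetitions in words have been studied since Thue~\cite{Thue} constructed an infinite square-free word on three letters.
Usually one chooses the letters of a word in order to control its repetitions, but one can also let the repetitions choose the letters.
The \emph{curling number} $\cn(w)$ of a nonempty word $w$ is the largest $k$ such that $w = u v^k$ with $v$ nonempty.
Starting with $1$ and repeatedly appending the curling number gives Gijswijt's sequence
\[
	1\,1\,2\,1\,1\,2\,2\,2\,3\,1\,1\,2\,1\,1\,2\,2\,2\,3\,2 \cdots.
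\]
Van de Bult, Gijswijt, Linderman, Sloane, and Wilks~\cite{BGLSW} showed that this sequence is unbounded, and van de Pol~\cite{Pol} determined its growth rate.

Other starting words can postpone the appearance of a $1$.
For example, $222322$ continues with $23222332$, and only then does the curling number drop to $1$.
The \emph{curling number conjecture}, stated in~\cite{BGLSW} and again in~\cite{CS}, asserts that no starting word postpones it forever.
Chaffin, Linderman, Sloane, and Wilks~\cite{CLSW} verified this for all words on $\{2,3\}$ of length at most $48$ and found a word of length $77$ that lasts for $173$ steps.
They left the conjecture open even for the alphabet $\{2,3\}$.
In this paper we prove it in general.

\begin{theorem}\label{main}
Let $w_0$ be a nonempty finite word on $\mathbb{Z}$, and let $w_{i+1} = w_i \cn(w_i)$ for $i \geq 0$.
Then $\cn(w_i) = 1$ for some $i$.
\end{theorem}

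In a counterexample, every long prefix would end with a square.
This alone is no contradiction, since there are aperiodic words with this property, such as the Fibonacci word.
For cubes the situation is different.
Mignosi, Restivo, and Salemi~\cite{MRS} proved that an infinite word on a finite alphabet is eventually periodic if every sufficiently long prefix ends with a repetition of exponent at least $\frac{3 + \sqrt{5}}{2}$, and in particular if every such prefix ends with a cube.
We use this theorem, Thue's square-free word, and the theorem of Fine and Wilf~\cite{FW} that a word of length at least $p + q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
The rest of the proof is self-contained.

We use the following terminology.
Positions are numbered from $0$, and $w[i,j)$ is the factor $w_i \cdots w_{j-1}$.
We say that this factor \emph{ends at} $j$.
A word is \emph{primitive} if it is not a power of a shorter word.
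A \emph{square of period $q$} is a word $vv$ with $|v| = q \geq 1$.
A \emph{cube of period $c$} is a word $vvv$ with $|v| = c$, where we always take $v$ to be primitive.
A \emph{border} of a word is a nonempty proper prefix that is also a suffix.
``Almost every'' means ``all but finitely many''.

The paper is organized as follows.
In Section~\ref{Default extensions} we assume that a counterexample exists and show that its recurrent factors can usually be extended by a local rule.
In Section~\ref{Markers} we define factors called markers, study their return words, and bound their length.
In Section~\ref{Lengthening} we show that every marker gives rise to a longer one.
In Section~\ref{First marker} we construct a first marker, which completes the contradiction.

\section{Default extensions}\label{Default extensions}

For the rest of the paper, suppose that $\x = x_0 x_1 \cdots$ satisfies $x_n = \cn(\x[0,n)) \geq 2$ for all sufficiently large $n$.

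\begin{notation*}
Let $L$ be the set of words that occur infinitely often in $\x$.
\end{notation*}

Every long prefix of $\x$ ends with a square, so its last letter has occurred before.
Therefore $\x$ has a finite alphabet, and almost every occurrence of a factor of a given length is an occurrence of a word in $L$.
The word $\x$ is not eventually periodic, since its curling numbers are bounded.
By~\cite{MRS}, it follows that $2 \in L$.

If a fourth power ends at a large position, then each letter in its last quarter is preceded by a cube and so is at least $3$.
We therefore fix $N$ such that, for all $n \geq N$, we have $x_n = \cn(\x[0,n)) \geq 2$ and no fourth power containing a $2$ ends at $n$.

\begin{definition*}
The \emph{default letter} of a word $g$ is $\max(2, \cn(g))$.
The \emph{default extension} $g^+$ is the infinite word obtained from $g$ by repeatedly appending the default letter.
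\end{definition*}

This rule is used in~\cite{BGLSW} to describe the structure of Gijswijt's sequence.
Suppose $g$ contains a $2$ and ends at a position $n \geq N$ of $\x$.
Any fourth power ending at $n$ lies inside $g$, so there are two possibilities.
Either $x_n$ is the default letter of $g$, or else the default letter is $2$, we have $x_n = 3$, and every cube ending at $n$ is longer than $g$.
In the second case we say that such a cube \emph{interrupts} $g$.

A \emph{run} is a maximal interval $[a,b)$ on which $\x$ has period $c$ and which begins with a cube of period $c$ containing a $2$.
Its \emph{periodic extension} is the bi-infinite word of period $c$ that agrees with $\x$ on $[a,b)$.
By the previous paragraph, for almost every run, $b$ is the first position $\geq a + 3c$ at which the periodic extension has a $2$, and $x_b = 3$.

The first lemma says that a word is not interrupted every time it occurs, unless it is highly periodic.

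\begin{lemma}\label{closure}
Let $g \in L$ contain a $2$.
If $g$ followed by its default letter is not in $L$, then $g$ is a suffix of a cube in $L$ whose period is less than $|g|/2$.
\end{lemma}

\begin{proof}
Suppose not.
Then there is an $N_0 \geq N$ such that every occurrence of $g$ ending at a position $n \geq N_0$ is interrupted, and the least period $c(n)$ of a cube ending at $n$ is at least $|g|/2$.
Hence $g$ also ends at $n' = n - c(n) \geq 2n/3$.

We claim that $c(n') > c(n)$ if $n' \geq N_0$.
Equality would give a fourth power containing a $2$.
If $c(n') < c(n)$, then the two cubes overlap in fewer than $c(n) + c(n')$ letters by the Fine--Wilf theorem.
The shorter cube then lies in the first two thirds of the longer one, so it also ends at $n$.
This contradicts the minimality of $c(n)$.

Iterating $n \mapsto n'$ gives positions $n_0 > n_1 > \cdots$.
If $n_0, \dots, n_k \geq N_0$, then $c(n_k) > k$, so $n_{k+1} \geq \max(2k, (2/3)^{k+1} n_0)$.
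For large $n_0$ the sequence therefore never drops below $N_0$, which is absurd.
\end{proof}

\begin{lemma}\label{return}
Let $u$ contain a $2$.
\begin{enumerate}
\item
If $u$ is a prefix of $g$ and all prefixes of $g^+$ are in $L$, then $u$ occurs at least twice in $g^+$.
\item
If $u \in L$, then $u$ is a factor of a cube in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $u$ occurs only once in $g^+$.
Let $k \geq \max(N, 2|u|)$, and consider the first occurrence of $g^+[0,k)$ in $\x$.
An interrupting cube would have period greater than $k - |u| \geq k/2$, so it would contain an earlier occurrence.
Therefore this occurrence extends to the first occurrence of $g^+[0,k+1)$.
By induction $g^+$ is a suffix of $\x$, which contradicts $u \in L$.

Now suppose that $u \in L$ and no cube in $L$ contains $u$.
By Lemma~\ref{closure}, all prefixes of $u^+$ are in $L$, so $u$ occurs a second time in $u^+$.
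The default extension of this second occurrence is never interrupted, so $u^+$ is periodic.
But no word in $L$ contains a cube followed by $2$.
\end{proof}

\section{Markers and their return words}\label{Markers}

The example in Section~\ref{Introduction} stops at the first occurrence of $332$.
This word has no border and no square suffix, so a square ending with $332$ contains an earlier occurrence of $332$.
We will work with words that have a weak form of this property and inside which no run ends.

\begin{definition*}
Let $\mu \in L$ be a word of length $m$ that either contains a $2$ or is a single letter.
An \emph{anchor} is a position at which an occurrence of $\mu$ ends.
We say that $\mu$ is a \emph{marker} if the following hold.
\begin{enumerate}
\item[(M1)]
We have $x_n = 2$ for almost every anchor $n$.
\item[(M2)]
For almost every run $[a,b)$, the periodic extension has no anchor $n$ with $n - m < b \leq n$.
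\item[(M3)]
There is a finite set of pairs $(p, \delta)$, where $p$ is a nonempty word and $0 \leq \delta < m$, such that almost every occurrence of $p$ ends $\delta$ positions before an anchor.
Moreover, almost every anchor $n$ has a pair in this set such that
\begin{itemize}
\item
$p$ ends at $n - \delta$,
\item
no square of period less than $|p|$ ends at $n - \delta$, and
\item
if the previous anchor $n'$ satisfies $n - n' \geq m$, then $n - \delta - |p| \geq n'$.
\end{itemize}
\end{enumerate}
\end{definition*}

The simplest case of (M3) is $(p, \delta) = (\mu, 0)$.
In general, a square of period $q$ ending at $n - \delta$ contains a second copy of $p$, which is followed by the last $\delta$ letters of $\mu$.
Therefore, for almost every anchor $n$,
\begin{equation}\label{square}
	\begin{gathered}
	\text{if a square of period $q$ ends at $n - \delta$, then $n - q$ is an anchor} \\
	\text{and a square of period $q$ ends at $n$.}
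	\end{gathered}
\end{equation}
Such a square exists whenever $n - \delta \geq N$.

Throughout Sections~\ref{Markers} and \ref{Lengthening}, $\mu$ is a marker of length $m$.
A \emph{return} is a word $r$ such that $\mu r \in L$, the word $\mu r$ ends with $\mu$, and $\mu r$ contains exactly two occurrences of $\mu$.
These are return words in the sense of Durand~\cite{Durand}, measured between the ends of the occurrences.
The two occurrences may overlap.
Every return begins with $2$.
If $r$ and $r'$ are distinct returns, then neither of $\mu r$ and $\mu r'$ is a prefix or a suffix of the other.

\subsection{Cubes containing a marker}

Call a run \emph{marked} if its periodic extension contains $\mu$.

\begin{lemma}\label{thirds}
The following holds for every cube in almost every marked run, and hence for every cube in $L$ that contains $\mu$.
Let $c$ be the period and let $j$ be an endpoint of one of the three thirds of the cube.
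Then the periodic extension has no anchor $n$ with $n - m < j \leq n$.
Consequently, the occurrences of $\mu$ in the cube come in triples, with anchors $n$, $n + c$, $n + 2c$.
\end{lemma}

\begin{proof}
By periodicity we may take $j$ to be the end of the cube, so $a + 3c \leq j \leq b$.
If $c \leq m$, then (M2) fails.
So $c > m$, and by (M1) the periodic extension has a $2$ at each anchor.
Then $n - m < j \leq n$ implies $n - m < b \leq n$, contrary to (M2).
\end{proof}

In particular, a cube in $L$ that contains $\mu$ contains $\mu U U$, where $U$ is a product of returns and $|U| = c$.
Call a word \emph{repetitive} if it is a prefix of $UUU\cdots$ longer than $UU$, for some nonempty product of returns $U$.

\begin{lemma}\label{extension}
Let $\mu z \in L$.
\begin{enumerate}
\item
If $z$ is not repetitive, then $\mu z$ followed by its default letter is in $L$.
\item
Let $B$ be a product of returns, possibly empty, that has no border as a word on the alphabet of returns.
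Suppose $\mu B$ occurs in $\mu z$ as a prefix and nowhere else.
Then $\mu B$ occurs a second time in $(\mu z)^+$, and the prefix ending with the second occurrence is in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z$ is empty, the first statement is (M1).
Otherwise, if the conclusion fails, Lemma~\ref{closure} shows that $\mu z$ is a suffix of a cube in $L$ of period $c$ with $2c < |\mu z|$.
The first third of this cube ends after the start of $\mu$, so by Lemma~\ref{thirds} it ends after the end of $\mu$.
Thus $|z| > 2c$ and $z$ is repetitive.

For the second statement, suppose a repetitive word with period word $U$ begins with $B$.
Since $B$ has no border, $|B| \leq |U|$, and so $\mu B$ occurs twice.
Hence the default extension stays in $L$ as long as it contains $\mu B$ only once.
Now apply Lemma~\ref{return} with $u = \mu B 2$.
\end{proof}

\subsection{Following the default extension}

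By Lemma~\ref{extension}, $\mu^+$ begins with $\mu Y$ for some return $Y$.
Any other return first differs from $Y$ by an interruption, so it has a $3$ where $Y$ has a $2$.

\begin{notation*}
Let $P = |Y|$, and let $\omega = \cdots YYY$.
For a return $r \neq Y$, let $\lambda(r)$ be the length of the longest common suffix of $\mu r$ and $\omega$.
\end{notation*}

Since $\mu Y$ is a suffix of $\omega$, we have $m \leq \lambda(r) < \min(|\mu r|, P + m)$.

\begin{lemma}\label{f}
Let $r \neq Y$ be a return.
Then $\lambda(r) < P$.
Let $e(r)$ be the first position $\geq P - \lambda(r)$ at which $Y$ has a $2$.
Then $(\mu r)^+$ begins with the word $\mu r Y Y f(r) \in L$, where $f(r)$ is the first return in the default extension of $\mu \, Y[0,e(r)) \, 3$.
In particular, $f(r) \neq Y$, and $f(r) = f(r')$ if and only if $e(r) = e(r')$.
\end{lemma}

\begin{proof}
Let $n$ be the end of $\mu r$.
The default extension continues with copies of $Y$ at least until a cube containing $\mu$ ends, and it stays in $L$ by Lemma~\ref{extension}.
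Such a cube contains $\mu U U$, and since $r$ occurs only once we have $U = Y$.
So the first such cube begins at $n - \lambda(r)$ and has period $P$.
Lemma~\ref{thirds} excludes $P \leq \lambda(r) < P + m$, so $\lambda(r) < P$.
The corresponding run ends at $n + 2P + e(r)$, where $e(r) \leq P - m$ by (M2), and it is followed by $3$.
Before the next anchor no further cube containing $\mu$ can end, since it would again have $U = Y$.
\end{proof}

The map $f$ takes finitely many values, so every orbit of $f$ ends in a cycle.
Suppose $b$ lies on a cycle, and let
\[
	V_b = YY f(b) \, YY f^2(b) \cdots YY b
\]
be the word obtained by going around the cycle once.
If $f(r) = f(b)$, then $(\mu r)^+$ agrees with $\mu r V_b V_b \cdots$ at least until the end of a cube that contains $\mu$ and is not a factor of $\omega$.
If this cube is in $L$, then it contains $\mu U U$ where $U$ includes a return other than $Y$.
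The returns on the cycle are distinct, so its period is $|V_b|$.

\begin{lemma}\label{merge}
Let $b$ lie on a cycle of $f$, and let $r \notin \{b, Y\}$ be a return with $f(r) = f(b)$.
Then $b$ is not a suffix of $\mu r$.
\end{lemma}

\begin{proof}
The return $r$ is not on the cycle, so no prefix of $r V_b V_b \cdots$ is repetitive.
By Lemma~\ref{extension} and the previous paragraph, $L$ contains the prefix of $\mu r V_b V_b \cdots$ that ends with the first cube of period $|V_b|$.
If $b$ is a suffix of $\mu r$, then this period extends to the left over $b$ but not over all of $\mu b$.
The start of the cube then contradicts Lemma~\ref{thirds}.
\end{proof}

\begin{example*}
Suppose that $L$ contains neither $33$ nor any letter greater than $3$.
Then $\mu = 3$ is a marker, and $Y = 2223$.
The other possible returns are $23$ and $223$, and $f$ interchanges them.
All three returns are suffixes of $\omega$, so the next proposition shows that this case does not occur.
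\end{example*}

\subsection{Counting runs}

We now match the ends of runs against their beginnings.
Bounding the number of runs by assigning distinct positions to them is a familiar idea, used for example by Bannai et al.~\cite{Runs}.
Our assignment is different, and it is tight enough to bound the number of runs that pass over a single position.

\begin{proposition}\label{counting}
Some return is not a suffix of $\omega$.
\end{proposition}

\begin{proof}
Suppose every return is a suffix of $\omega$.
Then every return has length at most $P$, by Lemma~\ref{f}.
By Lemma~\ref{extension}, a word $\mu z \in L$ containing $\mu$ only once can be completed to $\mu r$ for a return $r$.
Hence the word between two consecutive anchors is almost always a return.
In what follows we discard finitely many marked runs.

Let $[a,b)$ be a marked run of period $c$, and let $n$ be the end of the first occurrence of $\mu$ in it.
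Let $n'$ be the anchor preceding $n + c$.
By Lemma~\ref{thirds} we have $n \leq n' < a + c$.
The return $\x[n', n + c)$ is a suffix of $\omega$, and hence so is $\x[a + c - 1, n + c)$.
By maximality of the run, $\x[a,n)$ is the longest suffix of $\x[0,n)$ that is a suffix of $\omega$.
In particular, $n$ determines $a$.
Moreover $n - a < P$, so the word between $n$ and the previous anchor is not $Y$.

We claim that $n$ determines the run.
Suppose two marked runs with periods $c_1 < c_2$ have the same $n$, and hence the same $a$.
The Fine--Wilf theorem gives $3 c_1 < c_1 + c_2$, so the cube $\x[a, a + 3c_1)$ occurs again starting at $a + c_2$.
The returns ending at $n + c_1$ and $n + c_2$ are suffixes of $\omega$ that are longer than $n - a$ and begin with $2$.
Using the shorter of them, we obtain $1 \leq k \leq c_1$ such that
\[
	\x[a + c_1 - k, a + c_1) = \x[a + c_2 - k, a + c_2)
\]
and this word begins with $2$.
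Then $\x[a + c_2 - k, a + c_2 + 3c_1)$ has period $c_1$ and contains a cube followed by $2$.
This is impossible, which proves the claim.

Let $R(t)$ be the number of anchors $n \leq t$ at which a return other than $Y$ ends.
We have shown that at most $R(t) + O(1)$ marked runs have their first anchor at or before $t$.
On the other hand, almost every occurrence of a return other than $Y$ contains an interruption by a cube containing the preceding $\mu$.
The run of this cube is marked, and it ends within that return.
So at least $R(t) - O(1)$ marked runs end at or before $t$.
Therefore the number of marked runs that have an anchor at or before $t$ and end after $t$ is bounded independently of $t$.

Let $u_0 = \mu 2$.
Given $u_j \in L$, use Lemma~\ref{return} to choose a cube in $L$ containing $u_j$, and extend it through the end of its run and the following $3$ to obtain $u_{j+1} \in L$.
A late occurrence of $u_j$ then gives $j$ distinct marked runs containing the same occurrence of $\mu 2$.
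For large $j$ this is a contradiction.
\end{proof}

\begin{corollary}\label{J}
There is a return $J$ on a cycle of $f$ that is not a suffix of $\omega$.
Both $Y$ and $J$ are longer than $\mu$, and neither is a suffix of $\mu r$ for a return $r$ other than itself.
\end{corollary}

\begin{proof}
Follow the orbit of a return that is not a suffix of $\omega$.
If this return is on a cycle, call it $J$.
Otherwise the orbit contains a return $r$ off the cycle with $f(r) = f(J)$ for some $J$ on the cycle.
Suppose $J$ is a suffix of $\omega$.
Since $J$ begins with $2$, we have $e(r) = e(J) \leq P - |J|$, so $\lambda(r) \geq |J|$.
This contradicts Lemma~\ref{merge}.

Thus $|J| > \lambda(J) \geq m$.
If $J$ is a suffix of $\mu r$, then $r \neq Y$ and $\lambda(r) = \lambda(J)$, so $r = J$ by Lemma~\ref{merge}.
The statements about $Y$ follow from $m \leq \lambda(r) < P$.
\end{proof}

Fix such a $J$.
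By Corollary~\ref{J}, almost no anchor lies strictly inside an occurrence of $Y$ or $J$.
Let $N_1$ be much larger than $|J| + P$ and than all exceptions to this statement and to~\eqref{square}.

\begin{definition*}
A word $C \in L$ ending with $\mu$ is \emph{reproducing} if, whenever $C$ and a square of period $q$ both end at a position $n \geq N_1$ and $n - q$ is an anchor, $C$ also ends at $n - q$.
\end{definition*}

The words $Y$ and $J$ are reproducing, since in both cases $q \geq |C|$.
By~\eqref{square}, the first occurrence of a reproducing word ends before $N_1$, so its length is less than $N_1$.

\begin{lemma}\label{pairs}
Let $A$ and $B$ be reproducing words.
Suppose that an occurrence of one of them ending at a position $\geq N_1/2$ never contains the first letter of an occurrence of the other.
Then $A$ and $B$ occur in $\x$ with bounded gaps.
Every word in $L$ that begins with $B$, ends with $A$, and contains $A$ only once is reproducing.
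\end{lemma}

\begin{proof}
Let $C$ begin with $B$, end with $A$, and contain $A$ only once.
Suppose $C$ and a square of period $q$ end at $n \geq N_1$, and $n - q$ is an anchor.
Then $A$ ends at $n - q \geq N_1/2$, so $q \geq |C|$ and $C$ ends at $n - q$.
This proves the second statement.
It also shows that every such factor $C$ of $\x$, whether in $L$ or not, has length less than $N_1$.
The same holds with $A$ and $B$ interchanged, so the gaps are bounded.
\end{proof}

Lemma~\ref{pairs} applies to $Y$ and $J$.
Therefore the anchors have bounded gaps, and a suffix of $\x$ is a product of returns.
By Corollary~\ref{J}, almost every occurrence of $Y$ or $J$ is one of the factors in this product.

\subsection{Bounding the length of a marker}

The constant $N_1$ depends on $\mu$.
The next bound does not.

\begin{proposition}\label{bound}
Every marker has length less than $N$.
\end{proposition}

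\begin{proof}
Suppose $m \geq N$.
Let $V = V_J$ and $D = J V Y$, so that $|V| \geq |J| + 2P$ and $|D| < 2|V|$.
No prefix of $D$ is repetitive, so $\mu D$ is a prefix of $(\mu J)^+$ and is in $L$.
The word $J$ occurs in $D$ only at positions $0$ and $|V|$.
Take a late occurrence of $D$, and let $(p, \delta)$ be the pair given by (M3) for its last anchor.
Then $p$ lies inside $Y$.
Let $u$ be the word $JY$ with its last $\delta$ letters removed, and let the first occurrence of $u$ in $\x$ end at $n$.
We have $n > m \geq N$.

First we show that this occurrence extends to $D$.
Suppose it extends to $D[0,k)$, where $|u| \leq k < |D|$.
The cubes in $\mu D$ that contain $\mu$ are factors of $\omega$, so none contains $J$.
Hence $D[0,k)$ has the same default letter as $\mu D[0,k)$, and it suffices to exclude an interruption.
Since this is the first occurrence of $D[0,k)$, an interrupting cube has period $c < k/2$.
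If $c > |J|$, then $J$ occurs at position $c$ of $D$, so $c = |V|$, which is too large.
If $c \leq |J|$, then $p$ also ends at position $|u| - c$ of $D$, so $|J| + P - c$ is an anchor and $c = P$.
Then $JY$ has period $P$, although $J$ is not a suffix of $\omega$.

Next let $H = D[|u|, |u| + |V|)$, which ends with $u$.
We claim that a square ending where an occurrence of $H$ ends has period $q \geq |u|$.
Squares of period at most $P$ lie inside $H$, so $q \geq |p|$ by the choice of $p$.
If $q < |u|$, then the copy of $p$ in the first half of the square lies inside $H$, since $|H| \geq |u| + P$.
So there is an anchor $q$ positions before the end of $D$, and $q = P$.
But $\delta < \lambda(J) < P$, so the letter at which $J$ departs from $\omega$ lies in the first half of this square and differs from the letter $P$ positions later.
This proves the claim.

A square ends at $n + |V|$, where $H$ ends.
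By the claim, $u$ ends at its midpoint, which must therefore be $n$.
Hence $H$ also ends at $n$.
Applying the claim to a square ending at $n$ produces an earlier occurrence of $u$, a contradiction.
\end{proof}

\section{Lengthening a marker}\label{Lengthening}

Let $\ell$ be the lexicographically greatest infinite word that begins with $\mu$ and has all its prefixes in $L$.
We will find a longer marker among the prefixes of $\ell$.
The first two conditions hold automatically.

\begin{lemma}\label{greatest}
If $\alpha 2$ is a prefix of $\ell$ and $|\alpha| \geq m$, then $\alpha$ satisfies \textup{(M1)} and \textup{(M2)}.
The same is true for nonempty $\alpha$ if $\ell$ is replaced by the greatest of all infinite words whose prefixes are in $L$.
\end{lemma}

\begin{proof}
Condition (M1) follows from the maximality of $\ell$.
Suppose (M2) fails.
Then there is a nonempty prefix $g$ of $\alpha$ such that, for infinitely many runs $[a,b)$, the periodic extension has an occurrence of $\alpha$ starting at $b - |g|$.
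For the first statement, $|g| > m$ because $\mu$ satisfies (M2).
The word $g2$ is a prefix of $\ell$, so $g$ does not end with a cube, and therefore $g$ lies inside the run.
Since $x_b = 3$, we obtain $g3 \in L$, contrary to the maximality of $\ell$.
\end{proof}

Write $\ell = \mu r_1 r_2 \cdots$, where each $r_i$ is a return.
Since $Y$ is the least return, $r_1 \neq Y$.
We use the following criterion for (M3).

\begin{lemma}\label{criterion}
Let $\alpha = \mu r_1 \cdots r_k$ with $k \geq 1$.
Suppose that almost every occurrence $[s,n)$ of $\alpha$ admits an occurrence of a reproducing word $C$, ending with $Y$ or $J$ at a position $n_C \in (s + m, n]$, and a position $s' \geq s - |J|$ at or before the start of $C$, such that
\begin{enumerate}
\item
the previous occurrence of $C$ ends at or before $s'$,
\item
almost every occurrence of $\x[s', n_C)$ extends to an occurrence of $\alpha$ in the same relative position, and
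\item
there is no anchor $j$ of $\mu$ with $s' < j \leq s$.
\end{enumerate}
Then $\alpha$ is a marker.
\end{lemma}

\begin{proof}
Let $(p, \delta)$ be the pair for the anchor $n_C$ of $\mu$.
The word $p$ lies in the last return of $C$, so it is a suffix of $p' = \x[s', n_C - \delta)$.
We use the pair $(p', n - n_C + \delta)$, for which there are finitely many possibilities.
Almost every occurrence of $p'$ extends to $\x[s', n_C)$ and hence to $\alpha$.
If a square of period $q$ ends at $n_C - \delta$, then $C$ ends at $n_C - q$ by~\eqref{square}, so $q \geq n_C - s' \geq |p'|$.
Finally, an anchor of $\alpha$ at or before $s$ is an anchor of $\mu$, so it is at or before $s'$.
This proves (M3), and Lemma~\ref{greatest} gives (M1) and (M2).
\end{proof}

The natural choice is to let $\alpha$ end with the first occurrence of $C$ in $\ell$ and to take $s' = s$.
Suppose $C$ is a product of returns beginning with $J$.
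Since $|J| > m$, a late occurrence of $C$ cannot begin in $[s, s + m)$.
So this choice fails only if the previous occurrence of $C$ begins before $s$ and ends after $s$.
We then say that it \emph{covers} $s$.
There are two ways this can happen.
\begin{enumerate}
\item[(C1)]
It ends in $(s, s + m]$. Then the next return is either $r_1$ or shorter than $\mu$, so it is not $Y$.
\item[(C2)]
It ends after $s + m$. Then a nonempty proper suffix of $C$, as a word on the alphabet of returns, is a prefix of $r_1 r_2 \cdots$. We call such a suffix an \emph{overhang} of $C$.
\end{enumerate}
The idea of the next proof is that a cover of the first kind shows that $C$ has two different continuations, from which we can build longer reproducing words.
This cannot go on forever.

\begin{proposition}\label{longer}
There is a marker longer than $\mu$.
\end{proposition}

\begin{proof}
If $r_1 = J$, then $\mu J$ is a marker by Lemma~\ref{criterion} with $C = J$ and $s' = s + m$.
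So assume $r_1 \neq J$.
Since $J$ has bounded gaps, it occurs in $r_1 r_2 \cdots$.
Let $W$ be the prefix ending with its first occurrence.
If $J$ covers the start of only finitely many occurrences of $\mu W$, then $\mu W$ is a marker.
Otherwise, by (C1), $\mu J r \in L$ for some return $r \notin \{Y, J\}$, and then $\mu J r Y \in L$ by Lemmas~\ref{thirds} and \ref{extension}.

Define a \emph{bridge} to be a word $J z Y \in L$, where $z$ is a nonempty product of returns other than $Y$ and $J$.
We have just seen that bridges exist.
They are reproducing by Lemma~\ref{pairs}, so there are finitely many.
For a bridge $B$, let $Z(B)$ be the word that follows $\mu B$ in $(\mu B)^+$, up to and including the next $J$.
This exists by Lemma~\ref{extension}.

Suppose that $W$ contains $Y$ and that every bridge $B$ is almost always followed by $Z(B)$.
Then Lemma~\ref{criterion} applies to $\mu W$, as follows.
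If no $J$ covers $s$, take $C = J$ and $s' = s$.
If some $J$ covers $s$, then the factor from this $J$ to the first $Y$ in $W$ is a bridge $B$, and the rest of $W$ is $Z(B)$.
Take $C = B$, and let $s'$ be the start of $B$.

We may therefore choose a bridge $B_2$ such that either $W$ does not contain $Y$, or $B_2$ is infinitely often not followed by $Z(B_2)$.

\smallskip
\emph{A sequence of pairs.}
Let $A_1 = T_1 = Y$, $B_1 = J$, and $A_2 = JY$.
We construct products of returns $A_i, B_i \in L$ and $T_i$ such that $A_{i+1} = B_i T_i$, the word $\mu B_i T_i$ is a prefix of $(\mu B_i)^+$, and, for $i \geq 2$,
\begin{equation}\label{shape}
	\begin{gathered}
	\text{$A_i$ and $B_i$ are distinct, begin with $B_{i-1}$, end with $A_{i-1}$,} \\
	\text{and contain each of $B_{i-1}$ and $A_{i-1}$ only once.}
	\end{gathered}
\end{equation}
By induction, \eqref{shape} implies that, on the alphabet of returns, no two occurrences of words in $\{A_i, B_i\}$ can overlap.
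Each of these words begins with $Y$ or $J$, so Corollary~\ref{J} gives the hypothesis of Lemma~\ref{pairs} with the same $N_1$ for every $i$.
Hence all $A_i$ and $B_i$ are reproducing and have bounded gaps.

Suppose $B_i$ has been defined, where $i \geq 2$, and write $B = B_{i-1}$.
By Lemma~\ref{extension} there is a word $Z_i$ that follows $\mu B_i$ in $(\mu B_i)^+$ and ends with the next occurrence of $B$.
It begins with $Y$.
Indeed, otherwise Lemma~\ref{thirds} shows that $B_i$ ends with $UU$ for a product of returns $U$, and then $B_i$, being reproducing, overlaps itself.

Let $Z$ be any word such that $\mu B_i Z \in L$ and $B_i Z$ ends with its second occurrence of $B$.
We claim that the default extension of $\mu B_i Z$ continues with $T_{i-1}$ and stays in $L$ while doing so.
Let $c$ be the distance between the two occurrences of $B$, so that $c \geq |B_i| > |B|$.
If a prefix of $B_i Z T_{i-1}$ were repetitive, then its period word would have length $c$.
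Then $B_i$ would be a prefix of $B T_{i-1} = A_i$, which it is not.
It remains to exclude an interruption by a cube containing the second $\mu B$.
The period of such a cube is at least $|B|$, since $B$ has no border.
There is no third $B$, so the end $n$ of the second $B$ is the last anchor of its triple, and the period is $c$.
But $n - 2c$ precedes the first anchor of $\mu B_i Z$.
This proves the claim.

Let $T_i = Z_i T_{i-1}$ and $A_{i+1} = B_i T_i$.
If there is a word $Z \neq Z_i$ as above, let $B_{i+1} = B_i Z T_{i-1}$.
Each of $A_{i+1}$ and $B_{i+1}$ contains $B$ exactly twice, once at the start of $B_i$ and once at the start of $A_i$, so \eqref{shape} holds.
The lengths increase, and reproducing words are shorter than $N_1$.
So the construction stops at some $k \geq 2$ for which $B_k$ is almost always followed by $Z_k$.

\smallskip
\emph{Overhangs.}
Call $i \leq k$ \emph{settled} if the first $B_i$ in $r_1 r_2 \cdots$ is followed by $T_i$.
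The word $A_2$ has no overhang, since $r_1 \neq Y$.
Let $i \geq 2$, and suppose $A_i$ has no overhang.
Then an overhang of $A_{i+1}$ or $B_{i+1}$ ends with $A_i = B_{i-1} T_{i-1}$ and contains no other $B_{i-1}$, so $i - 1$ is settled.
Therefore, if no index less than $i$ is settled, then $A_{i+1}$ has no overhang, and for $i \geq 2$ neither does $B_{i+1}$.

\smallskip
\emph{The new marker.}
First suppose no index is settled.
If $k \geq 3$, then $B_k$ has no overhang.
If $k = 2$, then $W$ does not contain $Y$ by the choice of $B_2$, so again $B_k$ has no overhang.
Since $B_k$ is almost always followed by $Y$, (C1) is also excluded.
So the prefix of $\ell$ ending with the first $B_k$ is a marker.

Otherwise, let $i$ be the least settled index, and let $\alpha$ be the prefix of $\ell$ ending with the first $B_i T_i$.
We apply Lemma~\ref{criterion} with $s' = s$.
If no $B_i$ covers $s$, take $C = B_i$.
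The second hypothesis holds because an interruption during $T_i$ would produce a word greater than $\ell$.
If some $B_i$ covers $s$, take $C = A_{i+1}$.
An occurrence of $A_{i+1}$ covering $s$ would end in $(s, s + m]$.
Its last return $Y$ is longer than $\mu$, so its suffix $A_i$ would overlap that $B_i$, which is impossible.
Therefore $\alpha$ is a marker.
\end{proof}

\section{A first marker}\label{First marker}

It remains to show that a marker exists.
The main difficulty is (M1).
We show that if every word in a certain family could be followed by $3$, then we could use this freedom to encode a square-free word in $L$.

\begin{notation*}
Let $\sa = 23$, $\sbb = 223$, and $\scc = 2223$.
Define five \emph{blocks} by
\begin{gather*}
	F = (\sa\scc\scc\sbb\scc\scc)^3 \, 3, \qquad
	K = (\scc\sa\scc\scc\sbb\scc)^3 \, 3, \qquad
	K' = (\scc\sbb\scc\scc\sa\scc)^3 \, 3, \\
	M = \scc\sa\scc \, 3, \qquad
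	Q = \scc^3 \, 3.
\end{gather*}
Let $h$ be the morphism defined by $h(0) = K$, $h(1) = KQQ$, and $h(2) = MQQK'$.
Let $\mathbf{t}$ be an infinite square-free word on $\{0,1,2\}$.
Let $\gamma$ be either $33$ or a word $d \, 3^j$ with $d \geq 4$ and $0 \leq j \leq 2$, and let
\[
	\mathbf{z} = \gamma \, F \, h(\mathbf{t}).
\]
\end{notation*}

The blocks have lengths $64$, $64$, $64$, $11$, and $13$.
Each ends with $33$ and contains no other $33$.
We call the words $h(0), h(1), h(2)$ \emph{images}.
The \emph{test prefixes} of $\mathbf{z}$ are
\begin{itemize}
\item
$\gamma 2$,
\item
the prefixes ending $5$ letters into an image that is not preceded by $h(1)$, and
\item
the prefixes ending $10$ letters into an image $h(2)$.
\end{itemize}
Those of the second kind end with $3322232$, and those of the third kind end with $33\scc\sa\scc$.

\begin{lemma}\label{z}
No test prefix ends with a square.
No cube in $\mathbf{z}$ is followed by $2$.
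Every $3$ after $\gamma$ is preceded by a cube or by a test prefix.
\end{lemma}

\begin{proof}
The words $F, h(0), h(1), h(2)$ have length at least $64$ and are distinguished by their last $13$ letters.
Suppose the end and the midpoint of a square both lie $5$ letters, or both lie $10$ letters, into an image.
Comparing the two halves from right to left then gives a square in $\mathbf{t}$.
So there is no such square.

The word $33\scc\sa\scc$ ends only $10$ letters into an image.
Therefore no square of period at least $12$ ends with it.
It has no square suffix, and its only border is $3$, so the only other possible period is $11$.
This requires the preceding block to end with $3\sa\scc3$, which is not the case before $h(2)$, since $\mathbf{t}$ does not contain $22$.

The word $3322232$ has no square suffix and no border, and it ends only $5$ letters after a block.
Consider a square ending a test prefix of the second kind.
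Its midpoint lies $5$ letters after a block, and this block equals the one preceding the last image, which is $F$, $K$, or $K'$.
By the first paragraph, it must be the $K$ in an image $h(1)$.
Apart from the shift by $5$ letters, the second half is then $QQ \, h(w) \, K$ for some $w$, and the first half ends with $33 \, Q \, h(w) \, K$.
So $\mathbf{t}$ contains $1w1w$, which is impossible.
Since $\gamma 2$ has no square suffix, this proves the first statement.

Each image has length at most $101$, so a cube of period at least $38$ contains $33\scc\sa\scc$.
An occurrence of this word would end in the last third of the cube, and hence would end a square of the same period.
So every cube has period less than $38$.
If such a cube contains $33$, then its period is the total length of consecutive blocks from $\{M, Q\}$.
Otherwise it lies in a single block together with the preceding letter.
Inspecting the blocks shows that the cubes are exactly the following.
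\[
\begin{array}{c|l|l}
	\text{period} & \text{location} & \text{the $3$ that follows} \\ \hline
	1 & 222 & \text{last letter of $\scc$} \\
	4 & \sa\scc\scc \, 22 & \text{last letter of $\sbb$} \\
	4 & \sbb\scc\scc \, 2 & \text{last letter of $\sa$} \\
	4 & \text{the two cubes in $3 \, \scc^3$} & \text{last two letters of $Q$} \\
	13 & \sbb\scc \, 3 \, QQ \, \scc \, 2 & \text{last letter of the first $\sa$ after $h(1)$} \\
	13 & \sa\scc \, 3 \, QQ \, \scc \, 22 & \text{last letter of the first $\sbb$ in $K'$} \\
	21 & \text{in $F$, $K$, $K'$, with a preceding $3$} & \text{last two letters of the block}
\end{array}
\]
(If $\gamma$ does not end with $3$, then $F$ contributes only the cube preceding its last letter.)
These cubes account for every $3$ after $\gamma$ that does not follow a test prefix.
\end{proof}

Let $\ell_0$ be the lexicographically greatest infinite word whose prefixes are in $L$.

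\begin{lemma}\label{nu}
There is a word $\nu \in L$, equal to $3$ or containing a $2$, such that
\begin{enumerate}
\item
almost every occurrence of $\nu$ is followed by $2$,
\item
almost no occurrence of $\nu$ ends where a square of period less than $|\nu|$ ends, and
\item
if $v$ is a nonempty proper suffix of $\nu$, then $v2$ is not a prefix of $\ell_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ contains neither $33$ nor a letter greater than $3$, take $\nu = 3$.
If $L$ contains a letter greater than $3$, then, since $2 \in L$, we have $\gamma 2 \in L$ for some $\gamma = d \, 3^j$ as above.
In the remaining case $333 \notin L$, since $333$ leads to $33334$, and we have $\gamma 2 \in L$ for $\gamma = 33$.
The word $\mathbf{z}$ begins with $d$ or with $3323$, respectively, and this beginning does not occur again.

Test prefixes of the second kind have no border and no square suffix, and they are arbitrarily long.
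The first occurrence of such a word in $\x$ ends before $N$.
So there is a longest prefix $\nu$ of $\mathbf{z}$ that is in $L$.
It has no period less than $|\nu|/2$, so by Lemma~\ref{closure} the next letter of $\mathbf{z}$ is not its default letter.
By Lemma~\ref{z}, $\nu$ is a test prefix and $\nu 3 \notin L$.
This gives the first statement.

Since $\nu$ has no square suffix, a square as in the second statement gives a border of $\nu$.
The only possibility is that $\gamma = 33$, the prefix $\nu = 3 v$ is of the third kind, and the square is $vv$.
The word $v$ begins with $3F$.
It is almost never preceded by $2$, because $23F$ contains a cube of period $21$ followed by $2$.
If it is preceded by $3$, then $3vv$ begins with $\nu 3 \notin L$.
This gives the second statement.

If $\gamma \neq 33$, then $\ell_0$ begins with a letter greater than $3$, and no proper suffix of $\nu$ does.
If $\nu = 332$, then $\ell_0$ begins with $33$.
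Otherwise $\ell_0$ begins with $3323$, whereas $\nu$ ends with $2232$ or $2223$ and contains $3323$ only as a prefix.
In each case the third statement holds.
\end{proof}

\begin{proposition}\label{exists}
There is a marker.
\end{proposition}

\begin{proof}
Let $\nu$ be as in Lemma~\ref{nu}, and let $g$ be a prefix of $\ell_0$ with $|g| \geq |\nu|$.
By the first and third statements, a late occurrence of $\nu$ cannot begin before an occurrence of $g$ and end inside it.
Let $[s,n)$ extend from the start of an occurrence of $g$ to the end of the first $\nu$ beginning at or after $s$.
If $n$ exceeds a bound independent of $g$, then by the second statement $\nu$ ends at the midpoint of every square ending at $n$.
This midpoint is at or before $s$, so the period is at least $n - s$.

If $g$ does not contain $\nu$, this produces an earlier occurrence of $g$.
Applying this to the first occurrence shows that every sufficiently long $g$ contains $\nu$.
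Let $\mu$ be the shortest prefix of $\ell_0$ ending with $\nu$.
The previous paragraph with $g = \mu$ gives (M3) with the single pair $(\mu, 0)$.
Since $\mu 2$ is a prefix of $\ell_0$, Lemma~\ref{greatest} gives (M1) and (M2).
\end{proof}

\begin{maintheorem}
Let $w_0$ be a nonempty finite word on $\mathbb{Z}$, and let $w_{i+1} = w_i \cn(w_i)$ for $i \geq 0$.
Then $\cn(w_i) = 1$ for some $i$.
\end{maintheorem}

\begin{proof}
Otherwise the words $w_i$ converge to a word $\x$ as in Section~\ref{Default extensions}.
By Propositions~\ref{exists} and \ref{longer}, there are arbitrarily long markers.
This contradicts Proposition~\ref{bound}.
\end{proof}

Since each $w_i$ can serve as a starting word, the letter $1$ is in fact appended infinitely often.
The proof works with factors that occur infinitely often, so it gives no explicit bound on how long one must wait.
In particular, the following question from~\cite{CLSW} is not answered here.

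\begin{question*}
How quickly does the maximal number of steps before the first $1$, taken over all starting words in $\{2,3\}^n$, grow with $n$?
\end{question*}

\end{document}
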